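\documentclass[11pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{defin}{}
\newenvironment{theorem}{\begin{defin}\it {\bf Theorem:}}{\end{defin}}
\newenvironment{lemma}{\begin{defin}\it {\bf Lemma:}}{\end{defin}}
\newenvironment{conjecture}{\begin{defin}\it {\bf Conjecture:}}{\end{defin}}
\newenvironment{proof}{\noindent{\it Proof}:}{{\hfill $\bullet$ \bigskip}}
\newenvironment{items}{\begin{list}{}
{\labelwidth18pt \leftmargin22pt \topsep3pt \itemsep1pt \parsep0pt}}
{\end{list}}

\newcommand{\ra}{\rightarrow}
\newcommand{\ms}{\mapsto}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
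\newcommand{\rk}{\mathrm{rk}\,}

\begin{document}

\title{The number and the typical structure of \\
the $p$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the groups of order $p^{n+1}$ and maximal class for large primes
$p$. For all $n > 2(p-1)$ outside an arbitrarily small proportion of the
residue classes modulo $2(p-1)$, their number is $(c+O(1/p))$ times an
explicit power of $p$. Here $c \in \{1,2\}$, and the error is uniform in
$n$. We construct almost all of these groups explicitly. Their structure
alternates with $n$: in one half of each period almost all of them are
adjacent to the skeleton, and in the other half almost all of them are far
away from it. We also determine the logarithm of the number of groups
asymptotically whenever both $n$ and $p$ tend to infinity.
\end{abstract}

\section{Introduction}

A group of order $p^{n+1}$ has maximal class if its class is $n$. Blackburn
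\cite{Bla58} listed these groups for $p \leq 3$, but no such list is available
for any $p \geq 7$; see \cite[Chap.~3]{LGM02} for the general theory. We
consider two questions that every classification has to answer. What is the
number $f(p,n)$ of these groups up to isomorphism, and what does a typical
one look like?
\smallskip

Most earlier work studies the graph that joins each group $G$ of maximal class
to $G/Z(G)$. Let $P_1$ be the two-step centralizer of $G$. Leedham-Green \&
McKay \cite{LMc} used cyclotomic integers to construct groups in which $P_1$
has class $2$, and they solved the isomorphism problem for them. These groups
form the {\em skeleton} of the graph. Periodic patterns in the graph were found
by du Sautoy \cite{DuS00}, Eick \& Leedham-Green \cite{ELG08}, Dietrich
\cite{Die10} and Cant, Dietrich, Eick \& Moede \cite{CDEM}. Recently Eick,
Komma \& Saha \cite{EKS} enlarged the skeleton to the {\em frame}, which
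contains $G/Z(G)$ for all but finitely many $G$. The frame groups correspond
to the solutions of a system of quadratic congruences, namely the Jacobi
identity. Their work leaves open how many solutions there are, and whether
most of them already belong to the skeleton.
\smallskip

Exact formulas for $f(p,n)$ as a function of $p$ reach order $p^8$, see Lee \&
Vaughan-Lee \cite{LVL}. For arbitrary $p$-groups, the logarithmic count is due
to Higman \cite{Hig60} and Sims \cite{Sim65}, and Su \& Xia \cite{SX} have
shown that almost all of them have class $2$. We obtain results of both kinds
for maximal class by determining almost all solutions of the Jacobi identity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Construction of the typical groups}
\label{const}

Throughout, $p \geq 7$ is prime, $d = p-1$, $l = (p-3)/2$ and $N = \min(n,d)$.
Let $\theta$ be a primitive $p$-th root of unity, $P = \langle\theta\rangle$,
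$K = \Q_p(\theta)$ and $\O = \Z_p[\theta]$. The maximal ideal $\p$ of $\O$ is
generated by $\kappa = \theta-1$, and there is $\pi \equiv \kappa \bmod \p^2$
with $\pi^d = -p$. The automorphism $\sigma_t : \theta \ms \theta^t$ maps
$\pi$ to $[t]\pi$, where $[t]$ is the Teichm\"uller lift of $t \in \F_p^*$.
We put $L = \O/\p^n$ and $L_a = \p^a L$.

A {\em pairing} is a $\Z_p$-bilinear map $\alpha$ of $\O$-modules with
$\alpha(\theta x, \theta y) = \theta\alpha(x,y)$, and a {\em form} is an
alternating pairing. We write
\[ (\alpha \circ \beta)(x_1,x_2,x_3) = \alpha(\beta(x_1,x_2),x_3) +
   \alpha(\beta(x_2,x_3),x_1) + \alpha(\beta(x_3,x_1),x_2). \]
A {\em bracket} is a form $\gamma : L \times L \ra L$ with $\gamma \circ \gamma
= 0$. Each group of order $p^{n+1}$ and maximal class is given by a bracket
and two elements of $\F_p$, see Section \ref{groups}. For $0 \leq m,z \leq n$
we define the additive group
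\[ H(m,z) = \{ \mbox{forms } \beta : L \times L \ra L_z \mid
   \beta(L_m,L) = 0 \}. \]
The elements of $H(m,m)$ are brackets of class at most $2$; these are the
brackets of Leedham-Green \& McKay. We need one further form. Write $n = 2qd+r$
with $1 \leq r \leq 2d$, let $\Omega = \F_p \setminus \{0,1\}$ and define
\[ \varphi(x,y) = \pi^{qd+1} \sum_{t \in \Omega} ([t]-[1-t])\,
   \sigma_t(x)\,\sigma_{1-t}(y). \]
Let $\MM_m = H(m,m) + \langle\varphi\rangle$ if $r \leq d$, and let $\MM_m =
H(m,m)$ if $r > d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Main results}

In the first two theorems we fix $\eps > 0$ and assume that $p$ is
sufficiently large in terms of $\eps$. The implied constants and the constant
$\delta > 0$ depend only on $\eps$. In particular, they do not depend on $n$.
Both theorems are proved in Section \ref{isom}.

\begin{theorem}
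\label{main1}
Let $n = 2qd+r$ with $q \geq 1$ and with $r$ in one of the four ranges below.
Then
\[ f(p,n) = \big(c + O(1/p)\big)\, p^{\,q(p-1)(p-5)/2 \,+\, e}, \]
where
\[ e = \left\{ \begin{array}{ll}
 \lceil r(r-7)/10 \rceil + 4 & \mbox{ if } \eps d \leq r \leq d, \\[2pt]
 \lceil r(r-7)/10 \rceil + 3 & \mbox{ if } d < r \leq 5d/4, \\[2pt]
 l(r-d-2) + \binom{3d/2+2-r}{2} & \mbox{ if } 5d/4+6 \leq r \leq 3d/2+1,
 \\[2pt]
 l(r-d-2) & \mbox{ if } 3d/2+2 \leq r \leq 2d.
 \end{array} \right. \]
We have $c=1$ in the last range, and also in the first two ranges if $r \equiv
1 \bmod 5$. Otherwise $c=2$.
\end{theorem}

The second theorem classifies almost all of the groups.

\begin{theorem}
\label{main2}
Let $n = 2qd+r$ with $q \geq 1$ and $\eps d \leq r \leq 2d$, and consider the
isomorphism types of groups $G$ of order $p^{n+1}$ and maximal class.
\begin{items}
\item[\rm (a)]
All but a proportion $p^{-\delta p}$ are given by a bracket in one of the
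families $\MM_m$, and their derived subgroup has class at most $2$.
\item[\rm (b)]
If $r > d$, then $P_1$ has class at most $2$ for all but a proportion
$p^{-\delta p}$.
\item[\rm (c)]
If $r \leq d$, then $P_1$ has class $3$ and $|\gamma_3(P_1)| = p^{r-3}$ for all
but a proportion $O(1/p)$.
\end{items}
\end{theorem}

In case (b) the parent of a typical group is a skeleton group in the sense of
\cite{EKS}. In case (c) a typical group has distance $r-3$ from the skeleton.
Thus the frame is needed to describe even a typical group for about half of
all orders.

The third theorem, proved in Section \ref{cover}, is less precise but holds for
all $p$ and $n$. Define $F$ on $[0,\infty)$ by $F(x+2) = F(x)+1/2$ and
\[ F(x) = \left\{ \begin{array}{ll}
 x^2/10 & \mbox{ if } 0 \leq x \leq 5/4, \\
 (x-1)^2/2 + 1/8 & \mbox{ if } 5/4 \leq x \leq 3/2, \\
 (x-1)/2 & \mbox{ if } 3/2 \leq x \leq 2.
 \end{array} \right. \]

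\begin{theorem}
\label{main3}
We have $\log_p f(p,n) = d^2 F(n/d) + O(n + N^{47/24})$ with an absolute
implied constant.
\end{theorem}

The proofs proceed in three stages. We first cover all brackets by few cosets
of the groups $H(m,m)$. On such a coset the Jacobi identity is linear, and we
next determine the cosets on which it has many solutions. Finally, we count
isomorphism types.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries from number theory}

\subsection{Pairings}

For submodules $X$ and $Y$, we write $\alpha(X,Y)$ for the subgroup generated
by the values of a pairing $\alpha$ on $X \times Y$. It is a submodule. Every
pairing satisfies
\begin{equation}
\label{pascal}
\kappa\,\alpha(x,y) = \alpha(\kappa x,y) + \alpha(x,\kappa y) +
\alpha(\kappa x,\kappa y).
\end{equation}
We denote the rank of an abelian group $X$ by $\rk X$.

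\begin{lemma}
\label{basic}
Let $X,Y,Z$ be finite cyclic $\O$-modules.
\begin{items}
\item[\rm (a)]
If $X$ and $Z$ have lengths $a$ and $c$, then every pairing $X \times Y \ra Z$
vanishes on $X \times \kappa^{a+c-1}Y$.
\item[\rm (b)]
There are at most $\min(|Z|^{\rk X}, |X|^{\rk Z})$ pairings $X \times Y \ra Z$.
\item[\rm (c)]
At most $p^{j\, \rk Z}$ forms $X \times X \ra Z$ vanish on $\kappa^j X \times
\kappa^j X$.
\end{items}
\end{lemma}

\begin{proof}
(a) Let $\kappa_1, \kappa_2$ be multiplication by $\kappa$ on the factors of
$X \otimes Y$ and put $\kappa_0 = \kappa_1+\kappa_2+\kappa_1\kappa_2$. A pairing
kills the images of $\kappa_0^c$ and $\kappa_1^a$, and $\kappa_2$ lies in the
ideal $(\kappa_0,\kappa_1)$. \\
(b) A pairing $\alpha$ is determined by the additive map $\alpha(\cdot,y)$ for
a generator $y$ of $Y$. \\
(c) Let $x$ generate $X$ and let $\beta$ vanish on $\kappa^{a+1}X \times
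\kappa^{a+1}X$. Then $\beta(\kappa^a x, \cdot)$ is $\O$-linear on
$\kappa^{a+1}X$. Hence $\beta$ is determined on $\kappa^a X \times \kappa^a X$
by $\beta(\kappa^a x, \kappa^{a+1}x)$, and this element is killed by $p$.
\end{proof}

The next fact is a version of Haj\'os' lemma. It follows by applying
$(X \frac{d}{dX})^i$ for $i<k$ and evaluating at $-1$, which gives a Vandermonde
system.

\begin{lemma}
\label{sparse}
If a non-zero polynomial over $\F_p$ is divisible by $(1+X)^k$ and its exponents
are distinct modulo $p$, then it has more than $k$ terms.
\end{lemma}

\begin{lemma}
\label{lead}
Let $X$ be a cyclic module of length $k \leq p$ with generator $v$, and let
$\alpha : X \times L_j \ra L/L_m$ be a non-zero pairing. Suppose that $\nu \geq
0$ is maximal with $\alpha(\kappa^a v,\kappa^c) \in L_{a+c+\nu}+L_m$ for all $a
\geq 0$ and $c \geq j$. Then there is a non-zero polynomial $Q$ over $\F_p$ of
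degree less than $k$ with
\[ \alpha(\kappa^a v, \kappa^c) \equiv (\nabla^a Q)(c)\, \kappa^{a+c+\nu}
   \bmod L_{a+c+\nu+1}+L_m, \]
where $(\nabla Q)(c) = Q(c)-Q(c+1)$.
\end{lemma}

\begin{proof}
For $a+c+\nu<m$ let $Q_a(c)$ be the coefficient in question. Then $Q_{a+1} =
\nabla Q_a$ by (\ref{pascal}), and $Q_k = 0$. The choice of $\nu$ gives $Q_0
\neq 0$.
\end{proof}

We call $(\nu,Q)$ the {\em leading term} of $\alpha$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The orders of the groups $H(m,z)$}

Call a function $w$ on $\Omega$ {\em odd} if $w(1-t) = -w(t)$. We use two
results of Leedham-Green \& McKay. By \cite[Theorem 8.3.1]{LGM02}, each form
$\O \times \O \ra K$ is
\[ \beta_w(x,y) = \sum_{t \in \Omega} w(t)\,\sigma_t(x)\,\sigma_{1-t}(y) \]
for a unique odd $w : \Omega \ra K$. By \cite[Theorem 8.3.7]{LGM02}, the forms
$\O \times \O \ra \p^z/\p^n$ that lift to $\p^z$ have index $p$ among all such
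forms if $z<n$.

The element $\iota = \sum_{0 \leq a<c \leq d} \theta^a \wedge \theta^c$ of $\O
\wedge \O$ is fixed by $P$, so it is killed by each $\beta_w$. For $n \geq d$
define a form $\omega$ on $L$ by $\omega(\theta^a,\theta^c) = \pm\pi^{n-1}$ if
$c-a \equiv \pm 1 \bmod p$, and $\omega(\theta^a,\theta^c)=0$ otherwise. It
vanishes on $pL \times L$. It does not lift, since $\omega(\iota) =
-2\pi^{n-1}$.

Let $\Lambda(m,z)$ be the lattice of forms $\beta : \O \times \O \ra \p^z$ with
$\beta(\p^m,\O) \leq \p^n$. The order of its image in $H(m,z)$ depends only on
$m$ and $b = n-z$, and we denote it by $p^{h(m,b)}$. This image has index at
most $p$. If $m \geq d$ and $z<n$, then it has the complement
$\langle\omega\rangle$.

Let $\Theta_e$ consist of the forms $\beta = \pi^e\beta_w$ with $w(\Omega)
\subseteq \O$. The reduction $\ol{w} : \Omega \ra \F_p$ is the {\em symbol} of
$\beta$ in degree $e$. With the standard inner product on $\F_p^\Omega$ we have
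\begin{equation}
\label{symbol}
\beta(\pi^a,\pi^c) \equiv \langle \ol{w}, t^a(1-t)^c \rangle\, \pi^{a+c+e}
\bmod \p^{a+c+e+1}.
\end{equation}
Let $\PP_s$ be the space of functions on $\Omega$ given by polynomials of degree
less than $s$, and put
\[ \RR_e = \PP_{z-e} + t^m\,\PP_{n-m-e} + (1-t)^m\,\PP_{n-m-e}. \]

\begin{lemma}
\label{symbols}
The symbols of the elements of $\Lambda(m,z) \cap \Theta_e$ are exactly the odd
functions orthogonal to $\RR_e$.
\end{lemma}

\begin{proof}
Orthogonality is necessary by (\ref{symbol}). Conversely, let $\ol{w} \neq 0$ be
odd and orthogonal to $\RR_e$. Then $z-e<d$ and $n-m-e<d$. For an odd lift $w :
\Omega \ra \Z_p$ the congruence (\ref{symbol}) with zero right-hand side holds
even modulo $\p^{a+c+e+d}$. Hence $\pi^e\beta_w \in \Lambda(m,z)$.
\end{proof}

Suppose that $m = q'd+m_0$ and $b = q'd+b_0$ with $0 \leq m_0,b_0 \leq d$. Put
$i = d-m_0$ and $S = n-q'd-e$. Since $t^m = t^{-i}$ on $\Omega$, partial
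fractions give
\begin{equation}
\label{poles}
\RR_e = (t(1-t))^{-i}\, \PP_{S-b_0+2i} \quad \mbox{ if } S \geq d.
\end{equation}
In particular,
\begin{equation}
\label{deep}
\Lambda(m,z) \leq \Theta_{n-(q'+1)d} \quad \mbox{ if } b_0 \leq 2i.
\end{equation}

\begin{lemma}
\label{hform}
We have $h(m+d,b+d) = h(m,b)+ld$. If $\min(m,b) \leq d$, then $h(m,b) =
h(\min(m,d),\min(b,d))$. For $m,b \leq d$ and $i = d-m$,
\[ h(m,b) = \left\{ \begin{array}{ll}
 \lceil mb/2 - (b+1)^2/8 \rceil & \mbox{ if } b \leq 2\min(m,i), \\
 m(m-1)/2 & \mbox{ if } b \geq 2m, \\
 b(l-i) + i(i+3)/2 & \mbox{ if } b \geq 2i.
 \end{array} \right. \]
\end{lemma}

\begin{proof}
The first two assertions hold because $\p^d = p\O$ and $\Lambda(m,z)$ has rank
$l$ over $\O$. Let $m,b \leq d$ and $S = n-e$. By Lemma \ref{symbols}, $h(m,b)$
is the sum over $S$ of the dimensions of the odd parts of $\PP_S/\RR_e$. For $S
\geq d$ we use (\ref{poles}). For $S<d$ we identify $\PP_S$ with the homogeneous
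polynomials of degree $S-1$ in $X = t$ and $Y = 1-t$. Then $\RR_e$ consists of
those in the ideal $((X+Y)^b, X^m, Y^m)$. By Lemma \ref{sparse}, any
$\min(b,S)$ monomials form a basis modulo $(X+Y)^b$. Writing $x_+ = \max(x,0)$,
we obtain
\[ h(m,b) = \sum_{S \geq 0} \Big( \min(\lfloor S/2 \rfloor, l) -
   \lfloor (S-b)_+/2 \rfloor - (\min(S,d)-m)_+ \Big)_+ . \]
Summing the arithmetic progressions gives the three formulas.
\end{proof}

Let $\mu = \mu(n)$ be the maximum of $h(m,n-m)$ for $0 \leq m \leq n$. For $n =
2qd+r$ put $m^* = qd + \lfloor \min(d, \max(3r/5,\, r-d/2)) \rfloor$.

\begin{lemma}
\label{maxi}
\begin{items}
\item[\rm (a)]
$\mu(n) = d^2F(n/d) + O(n)$.
\item[\rm (b)]
For $\eps, \delta_1 > 0$ there is $\delta_2>0$ such that $h(m,n-m) \leq \mu -
\delta_2 d\,|m-m^*|$ whenever $p$ is large, $r \geq \eps d$ and $|m-m^*| \geq
\delta_1 d$.
\end{items}
\end{lemma}

\begin{proof}
For $m,b \leq d$ we have $h(m,b) = d^2 g(m/d,b/d) + O(m+b)$, where in the three
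cases of Lemma \ref{hform} the function $g(x,y)$ is
\[ xy/2-y^2/8, \qquad x^2/2, \qquad y(x-1/2)+(1-x)^2/2. \]
Inside the unit square, $\partial_x g - \partial_y g$ has the sign of $y -
\min(2x/3,1/2)$. So on a line $x+y = x_0 \leq 2$ the function $g$ has its only
maximum at $x = \min(1,\max(3x_0/5, x_0-1/2))$, and the value there is
$F(x_0)$. If we extend $g$ by the first two rules of Lemma \ref{hform}, then it
decreases strictly as we move away from the square along this line. Also
$\mu(n+2d) = \mu(n)+ld$, which gives (a). Part (b) follows by compactness and
from the bound $h(m,b) \leq l(\min(m,b)+d)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups of maximal class and brackets}
\label{groups}

The Lazard correspondence was applied to groups of maximal class in
\cite{JVL00} and \cite{EKS}. We need a version that keeps track of the centre.
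Let $G$ have order $p^{n+1}$ and class $n \geq 4$. Put $P_a = \gamma_a(G)$ for
$a \geq 2$ and $P_1 = C_G(P_2/P_4)$. We use the following results.
\begin{items}
\item[$\bullet$]
Some $s \in G \setminus P_1$ acts non-trivially on each section $P_a/P_{a+2}$
of order $p^2$. For such $s$ the power $s^p$ is central and the conjugacy class
of $s$ is $sP_2$. If $n>p$, then $[P_a,P_c] \leq P_{a+c+1}$ for all $a,c \geq
1$, and every $s \notin P_1$ has this property. See \cite{Bla58} or
\cite[Chap.~3]{LGM02}.
\item[$\bullet$]
$[P_a,P_c] \leq P_{a+c+k}$ for all $a,c \geq 1$ and some $k \geq (n-2p+6)/2$.
This is due to Fern\'andez-Alcober \cite{FA95}.
\end{items}
It follows that $P_1$ has class less than $p$. For $n \leq p$ this is clear, and
for $n>p$ we may take $k \geq 1$, so that $p+(p-1)k > n$.

A {\em marking} of $G$ is a pair $(s,s_1)$ with $s$ as above and $s_1 \in P_1
\setminus P_2$. Put $D = \max(1,\lceil n/2 \rceil - p)$ and let $\LL$ be the set
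of brackets $\gamma$ with
\begin{equation}
\label{degree}
\gamma(L_a,L_c) \leq L_{a+c+D} \quad \mbox{ for all } a,c \geq 0.
\end{equation}

\begin{lemma}
\label{triples}
There is an injective map from the isomorphism types of marked groups of order
$p^{n+1}$ to $\LL \times \F_p^2$. Its image contains every triple
$(\gamma,\xi,\zeta)$ in which $\gamma$ is a bracket of class at most $3$ with
$\gamma(L,L) \leq L_3$.
\end{lemma}

\begin{proof}
Let $M$ be the Lazard Lie ring of $P_1$ and let $\theta$ act on it as $s$. Then
$M$ is a uniserial $\Z_p P$-module of length $n$ with generator $s_1$, and
$\kappa^a M$ corresponds to $P_{a+1}$. Define $\xi$ and $\zeta$ by
\[ s^p = \xi\kappa^{n-1}s_1 \quad \mbox{ and } \quad
   (1+\theta+\ldots+\theta^d)s_1 = \zeta\kappa^{n-1}s_1. \]
The second equation and $\kappa^n s_1=0$ are defining relations for the module
$M$, and they define a uniserial module of length $n$ for every $\zeta$. The
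generator $s_1$ identifies $M/\kappa^{n-1}M$ with $L/L_{n-1}$ and $\kappa M$ with
$L_1$. The Lie product is a form on $M/\kappa^{n-1}M$ with values in $\kappa M$.
Thus it yields a bracket $\gamma \in \LL$, and $(\gamma,\xi,\zeta)$ determines
the marked group.

Conversely, a triple as in the statement defines a Lie ring $M$, its Lazard
group, and an extension $G$ of this group by $\langle s \rangle$. As $M$ is
uniserial, $G$ has maximal class. The condition $\gamma(L,L) \leq L_3$ ensures
that $M$ corresponds to $P_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A covering of the set of brackets}
\label{cover}

All implied constants in this section are absolute.

\begin{theorem}
\label{covering}
One can assign to each $\gamma \in \LL$ an index $j = O(N^{23/24})$ so that, for
each $m$, the brackets with $\gamma(L_j,L_j) = L_m$ lie in $p^{O(N^{47/24})}$
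cosets of $H(m,m)$.
\end{theorem}

This implies Theorem \ref{main3}. Indeed, Lemma \ref{triples} gives $f(p,n) \leq
p^2|\LL|$. It also gives $f(p,n) \geq p^{-2n-2}|H(m,m)|$ for $m \geq 3$, as a
group has at most $p^{2n+2}$ markings. Now apply Lemma \ref{maxi}(a).

Note that $pL_a = L_{a+N}$ and $n-2D \leq 3N$. By (\ref{degree}) and Lemma
\ref{basic}(b), the choice $j=0$ needs at most $p^{3N^2}$ cosets. So we assume
that $N$ is large, and we put
\[ \rho = N^{1/24}, \quad J = \lceil \rho^{22} \rceil, \quad
   R = \lceil \rho^{21} \rceil, \quad C = \lceil \sqrt{N} \rceil. \]
We show that each factor in an equation $\alpha \circ \beta = 0$ nearly
determines the other one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The outer factor}

Following an idea of Sims \cite{Sim65}, we look for a small set whose products
generate most of the derived ring.

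\begin{lemma}
\label{sims}
Let $\gamma$ be a form on $L$ with $\gamma(L,L) = L_m$ and
$\gamma(L_{2J},L_{2J}) = L_{m'}$. There are sets $U \subseteq L_J$ and $U'
\subseteq L_m$ of size $O(\rho^{20})$ such that $L_{m'}$ lies in the subgroup
generated by $pL_m$, $U'$ and the elements $\gamma(x,y)$ with $x,y \in U$.
\end{lemma}

\begin{proof}
A {\em level} is an integer $s$ with $m' \leq s < \min(n,m+N)$. It suffices to
supply an element of $L_s \setminus L_{s+1}$ for each level. The set
\[ \Sigma_s = \{ (a,c) \mid a,c \geq J \mbox{ and } \gamma(L_a,L_c) \not\leq
   L_{s+1} \} \]
is symmetric, contains $(2J,2J)$ and lies in $[J,N)^2$. Call its maximal elements
{\em corners}. At a corner, $\gamma(\kappa^a,\kappa^c) \in L_s \setminus L_{s+1}$
by (\ref{pascal}). The unordered pairs $\{a,c\}$ given by the corners are
disjoint. Put $k = \lceil \rho^9 \rceil$ and $g = \lfloor J/(k+1) \rfloor$, and
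call a level {\em poor} if it has at most $k$ corners.

Let $s$ be poor. Then some interval $[j,j+g) \subseteq [J,2J)$ contains no
coordinate of a corner. Let $W$ be the maximum of $a+c$ over the points of
$\Sigma_s$ with $a,c \geq j$. The points attaining it are corners and hence
satisfy $a,c \geq j+g$. For these points write $\gamma(\kappa^a,\kappa^c) \equiv
f_a\kappa^s \bmod L_{s+1}$, and put $f = \sum f_a X^a$.

Let $i \leq g$ and $a,c \geq j$. By (\ref{pascal}), the element
$\kappa^i\gamma(\kappa^a,\kappa^c)$ lies in $L_{s+1}$ if $a+c > W-i$. If $a+c =
W-i$, then it is congruent to $\kappa^s$ times the coefficient of $X^{a+i}$ in
$(1+X)^i f$, and all non-zero coefficients occur in this way. If $s-i$ is a
level, then each of them gives a corner of $\Sigma_{s-i}$. By Lemma \ref{sparse}
there are more than $i$ of them. Hence $g$ consecutive levels include at most $k$
poor ones, and there are $O(k^2N/J) = O(\rho^{20})$ poor levels.

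Put each $\kappa^a$ with $J \leq a<N$ into $U$ independently with probability
$\rho^{-4}$. If $s$ is not poor, then the probability that none of its corners
has both coordinates chosen is at most $(1-\rho^{-8})^{k/2} \leq \exp(-\rho/2)$.
Let $U'$ consist of $\kappa^s$ for these levels and for the poor levels. The
expected value of $|U|+|U'|$ is $O(\rho^{20})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The inner factor}

\begin{lemma}
\label{small}
Let $\gamma$ be a form on $L$, let $z \geq u$ be minimal with $\gamma(L_z,L_i)
\leq L_t$, and put $k = z-u$. The forms $\beta : L_i \times L_i \ra L_u$ with
$\gamma \circ \beta \equiv 0 \bmod L_t$ fall into at most $p^{k^2}$ classes
modulo $L_z$.
\end{lemma}

\begin{proof}
Suppose that such a form $\beta$ has values in $L_v$, where $u \leq v<z$. Write
$\gamma(L_v,L_i) = L_{t'}$, so that $t'<t$. Lemma \ref{basic}(a) gives
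$\gamma(L_v,L_{i+k}) \leq L_{t'+1}$. For $x,y \in L_{i+k}$ the hypothesis thus
reduces to $\gamma(\beta(x,y),L_i) \leq L_{t'+1}$, and so $\beta(x,y) \in
L_{v+1}$. By Lemma \ref{basic}(c) there are at most $p^k$ possibilities for
$\beta$ modulo $L_{v+1}$. The solutions form a group, and the result follows.
\end{proof}

For large $k$ this bound is too weak. We improve it by eliminating two of the
three terms of $\gamma \circ \beta$ with differential operators.

\begin{lemma}
\label{large}
Let $\gamma \in \LL$ and $\gamma(L_u,L) = L_t$ with $t+C \leq n$. Let $z$ be
minimal with $\gamma(L_z,L) \leq L_{t+1}$. The forms $\beta : L \times L \ra L_u$
with $\gamma \circ \beta \equiv 0 \bmod L_{t+C}$ fall into $p^{O(N^{3/2})}$
classes modulo $L_z$.
\end{lemma}

\begin{proof}
{\em Step 1: three equations.}
Choose an additive map $\chi : L_t/L_{t+C} \ra \F_p$ that is non-zero on
$L_{t+C-1}$. For $0 \leq i<C$ let $\phi_i(x,y) = \chi(\kappa^{C-1-i}\gamma(x,y))$
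on $L_u \times L$. Let $W_i$ be the largest value of $a+c$ with
$\phi_i(\kappa^{u+a},\kappa^c) \neq 0$, and put
\[ Q_i(c) = (-1)^c\,\phi_i(\kappa^{u+W_i-c},\kappa^c) \quad \mbox{ for }
   0 \leq c \leq W_i. \]
By (\ref{pascal}) we have $z-u-1 \leq W_0 < W_1 < \ldots < 2N$, and $u+W_i<n$ by
(\ref{degree}). Call $i$ {\em initial} if $i=0$ or $W_i \geq W_{i-1}+2$. By
(\ref{pascal}), $Q_i$ is a non-zero constant if $i$ is initial, and $\nabla Q_i =
Q_{i-1}$ otherwise.

Either some initial index is followed by two that are not initial, or at least
$\lfloor C/2 \rfloor$ indices are initial. So we find a set $I$ of three indices
of one of the following kinds, where $W$ is the largest $W_i$ with $i \in I$.
\begin{items}
\item[(A)]
The $Q_i$ are polynomials of degrees $0,1,2$, and $W-W_i = 2,1,0$ respectively.
\item[(B)]
The $Q_i$ are constant, and the numbers $W-W_i$ are $0,b_1,b_2$ with $2 \leq b_1
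< b_2 = O(\sqrt{N})$.
\end{items}

{\em Step 2: leading terms.}
Let $B$ be the group of our forms $\beta$, taken modulo $L_{u+W+1} \leq L_z$. Let
$B_e$ consist of those with $\beta(L_a,L_c) \leq L_{u+a+c+e}$ whenever $a+c+e
\geq 0$. Then $B_{-2N} = B$ and $B_{W+1} = 0$. For $\beta \in B_e$ and $a+c+e \leq
W$, let $\ol{\beta}(a,c) \in \F_p$ be the coefficient of $\kappa^{u+a+c+e}$ in
$\beta(\kappa^a,\kappa^c)$; it is $0$ if $a+c+e<0$. Define a functional $G_3$ on
$\F_p[X_1,X_2,X_3]$ that is supported in degree $W-e$ and is given there by
\[ G_3(X_1^{a_1}X_2^{a_2}X_3^{a_3}) = (-1)^{a_3}\,\ol{\beta}(a_1,a_2). \]
Let $G_1$ and $G_2$ be its cyclic shifts. The map $\beta \ms G_3$ has kernel
$B_{e+1}$. By (\ref{pascal}), each $G_k$ kills the multiples of $X_1+X_2+X_3$.

Let $i \in I$ and evaluate $\phi_i \circ \beta = 0$ at
$(\kappa^{a_1},\kappa^{a_2},\kappa^{a_3})$ with $a_1+a_2+a_3+e = W_i$. Only
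leading terms contribute. Hence every polynomial $f$ satisfies
\begin{equation}
\label{three}
G_1(T_{1i}f) + G_2(T_{2i}f) + G_3(T_{3i}f) = 0, \quad \mbox{ where }
T_{ki} = X_k^{W-W_i}\,Q_i(X_k\partial_k).
\end{equation}
We take $f \in \F_p[X_1,X_2]$. Then we may put $\partial_3=0$ and $X_3 =
-X_1-X_2$. Thus $T = (T_{ki})$ becomes a $3 \times 3$ matrix over the Weyl algebra
$A = \F_p\langle X_1,X_2,\partial_1,\partial_2 \rangle$. Its entries have total
degree at most some $g = O(\sqrt{N})$.

{\em Step 3: elimination.}
Filter $A$ by the order of operators, so that $\partial_k$ has symbol $\xi_k$. Up
to scalar factors, the symbols of the columns of $T$ form the matrix
$(X_k^2\xi_k^j)_{j=0,1,2}$ with $\xi_3=0$ in case (A), and the matrix
$(X_k^j)_{j=0,b_1,b_2}$ in case (B). The first is non-singular by Vandermonde.
The second is non-singular as well: at $(X_1,X_2,X_3) = (1,-1-x,x)$ its
determinant is $\pm((-1-x)^{b_2} - (-1-x)^{b_1})$ modulo $x^2$, and this is
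non-zero since $0<b_2-b_1<p$. Comparing terms of highest order shows that $TY
\neq 0$ for each non-zero column $Y \in A^3$.

The elements of $A$ of total degree at most $s$ form a space of dimension
$\binom{s+4}{4}$, and $3\binom{10g+4}{4} > 2\binom{11g+4}{4}$. So there is $Y
\neq 0$ with $TY = (0,0,Z)^{\top}$, where $Z \neq 0$ has degree at most $11g$.
By (\ref{three}), $G_3(Zf)=0$ for all $f \in \F_p[X_1,X_2]$. The operator $Z$ does
not depend on $e$. Hence $\log_p|B|$ is at most the dimension of the space of
functionals on $\F_p[X_1,X_2]$ that kill the image of $Z$ and all monomials of
degree greater than $4N$.

Write $Z(X_1^aX_2^c) = \sum z_{ij}(a,c)\, X_1^{a+i}X_2^{c+j}$. Here $|i|+|j| \leq
11g$, and the $z_{ij}$ are polynomials of degree at most $11g$. Let $(i,j)$ be
lexicographically largest with $z_{ij} \neq 0$. If $z_{ij}(a,c) \neq 0$, then the
value of such a functional at $X_1^{a+i}X_2^{c+j}$ is determined by its values at
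smaller monomials. Since $N<p$, the polynomial $z_{ij}$ has $O(gN)$ zeros in
$[0,5N]^2$. So the dimension is $O(gN) = O(N^{3/2})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem \ref{covering}}

Let $m$ and $m'$ be as in Lemma \ref{sims} and call $\gamma$ {\em stable} if
$m'-m \leq 2\rho^{23}$. We first treat the stable $\gamma \in \LL$ with a given
$m$, using $j=0$. Put $t_0 = \max(0,n-3N)$. For $t_0 \leq t \leq n$ let $z(t) \geq
m$ be minimal with $\gamma(L_{z(t)},L) \leq L_t$. This function is non-decreasing,
and (\ref{degree}) gives $z(t_0) = m$ and $z(n) \leq m+3N$. There are $2^{O(N)}$
such functions, and we fix one.

Let $A_t$ be the restriction of $\gamma$ to $L_m \times L$ modulo $L_t$, and let
$B_t$ be $\gamma$ modulo $L_{z(t)}$. Both vanish for $t=t_0$, and $A_n$
determines the coset $\gamma + H(m,m)$. We choose these data in turn. A choice
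{\em costs} $x$ if there are at most $p^x$ possibilities for it. If $\gamma$ and
$\gamma' = \gamma+\beta$ are brackets, then
\begin{equation}
\label{diff}
\gamma \circ \beta + \beta \circ \gamma' = 0 =
\gamma' \circ \beta + \beta \circ \gamma.
\end{equation}

(i) {\em Given $A_t$, the choice of $A_{t'}$ costs $N(t'-t)$.} This is Lemma
\ref{basic}(b).
\smallskip

(ii) {\em Let $t<t' \leq t+R$ and $z(t')-z(t) \leq J-R$. Given $A_t$ and $B_t$,
the choice of $A_{t'}$ costs $O(\rho^{44})$.} Fix $\gamma$ with these data and let
$\gamma+\beta$ be another such bracket. Then $\beta$ has values in $L_{z(t)}$, and
$\gamma'(L_{z(t)},L_J) \leq L_{t'}$ by Lemma \ref{basic}(a). By (\ref{diff}),
$\beta$ induces a pairing $\alpha : L_m \times L \ra L_t/L_{t'}$ with $\alpha
\circ \gamma = 0$ on $L_J \times L_J \times L_J$. We bound the group of all
pairings with this property.

Let $\chi : L_t/L_{t'} \ra \F_p$ be non-zero on $L_{t'-1}$, and take $U,U'$ from
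Lemma \ref{sims}. The $\alpha$ for which $\chi\alpha$ vanishes on $L_m \times U$
and on $U' \times L$ form a subgroup of index $p^{O(N\rho^{20})}$. For these, the
equation $\alpha \circ \gamma=0$ gives $\chi\alpha(\gamma(x,y),L_J) = 0$ for $x,y
\in U$. So $\chi$ kills the submodule $\alpha(L_{m'},L_J)$, which is therefore
zero. Now $\alpha(L_{m'+J+R},L)=0$ by Lemma \ref{basic}(a). By Lemma
\ref{basic}(b) the remaining cost is $R(m'-m+J+R) = O(\rho^{44})$.
\smallskip

(iii) {\em Let $t+C \leq n$ and $k = z(t+1)-z(t)$. Given $A_{t+1}$ and $B_t$, the
choice of $B_{t+1}$ costs $O(kN^{3/4})$.} By (\ref{diff}), a difference $\beta$
satisfies $\gamma \circ \beta \equiv 0 \bmod L_{t+1}$. If $k \leq N^{3/4}$, then
Lemma \ref{small} applies. Otherwise we first choose $A_{t+C}$ by (i) and then
use Lemma \ref{large}, at a total cost of $O(N^{3/2})$.
\smallskip

Divide $[t_0,n-C]$ into $O(\rho^3)$ intervals $[t,t']$ of length at most $R$. On
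each we choose $A_{t'}$ and then $B_{t+1}, \ldots, B_{t'}$. Part (ii) applies to
all but $O(N/J) = O(\rho^2)$ intervals, and on the others (i) gives the cost
$O(\rho^{45})$. The costs in (iii) sum to $O(N^{7/4})$. Finally, we choose $A_n$
by (i). The total cost is $O(\rho^{47})$, as required.

Now let $\gamma \in \LL$ be arbitrary. Since $\gamma(L_N,L_N) = p^2\gamma(L,L)$,
there is a multiple $j$ of $2J$ with $j<2J\lceil\rho\rceil$ such that the
restriction of $\gamma$ to $L_j \cong \O/\p^{n-j}$ is stable. The argument above
applies to this restriction with the same $N$ and $D$. So for given $j$ and $L_m =
\gamma(L_j,L_j)$, the choice of $\gamma$ on $L_m \times L_j$ costs $O(\rho^{47})$.
By Lemma \ref{basic}(b) and (c), the choices of $\gamma$ on $L_m \times L$ and of
$\gamma$ modulo $L_m$ then cost $jN = O(\rho^{47})$ each. These determine $\gamma
+ H(m,m)$, and the proof is complete.

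%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The typical brackets}

From now on $0<\eps \leq 1$ is fixed, $\eta = \eps/100$, the prime $p$ is large,
and $n = 2qd+r$ with $q \geq 1$ and $\eps d \leq r \leq 2d$. The symbol $o(\cdot)$
refers to $p \ra \infty$ and is uniform in $q$ and $r$. The letter $\delta$
denotes positive constants that depend only on $\eps$.

Call $(m,z)$ {\em admissible} if $m = q'd+m_0$ and $b = n-z = q'd+b_0$, where
\[ q' \geq 1, \qquad \eps d/4 \leq b_0 \leq m_0 \leq d, \qquad
   m_0-b_0 \leq 0.55\,d. \]
An index is {\em close} if it equals $m^*+o(d)$. A pair of close indices becomes
admissible with $q'=q$ when we decrease $m$ and increase $z$ by $o(d)$. Lemma
\ref{hform} shows for admissible $(m,z)$ that
\begin{equation}
\label{incr}
h(m,b') - h(m,b'-1) \geq \delta d \quad \mbox{ for } 1 \leq b' \leq n-z.
\end{equation}

\begin{lemma}
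\label{loss}
Let $m \leq z$ be close and put $k = z - \min(m,(q+1)d)$. Then $h(m,n-z) \leq \mu
- \delta dk$. If $(m,m)$ is not admissible, then $h(m,n-m) \leq \mu - \delta d$.
\end{lemma}

\begin{proof}
Replacing $m$ by $m' = \min(m,(q+1)d)$ does not change $h(m,n-z)$. If $r \leq
1.9d$, then $(m',m')$ is admissible and (\ref{incr}) applies. Otherwise put $i =
(q+1)d-m'$. The last formula of Lemma \ref{hform} gives $h(m',n-z) \leq qld +
l(r-d) - (k+i)d/3 \leq \mu - (k+i)d/3$. If $k=i=0$, then $(m,m)$ is admissible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Derivations}

Since $[t]+[1-t] \equiv 1 \bmod p$, each $\beta \in \Theta_{n-(q+1)d}$ satisfies
\begin{equation}
\label{deriv}
\beta(\pi^{qd+1}x,y) + \beta(x,\pi^{qd+1}y) \equiv \pi^{qd+1}\beta(x,y)
\bmod \p^n.
\end{equation}
This derivation accounts for the form $\varphi$. Let $\ol{x} \in \F_p$ be the
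residue of $x \in \O$. For $v \in \O$ the map $\tau_v(x,y) = v(\ol{x}y-\ol{y}x)$
is a form modulo $pv\O$. The sum of a polynomial of degree less than $d$ over
$\F_p$ is zero, and so evaluation at $(\pi^a,\pi^c)$ shows that
\begin{equation}
\label{twist}
\varphi \equiv \pi^{qd}\tau_\pi \bmod \p^{(q+1)d}.
\end{equation}

\begin{lemma}
\label{commute}
Let $r \leq d$ and let $m$ and $z$ be close. Then $\varphi \circ \varphi = 0$ on
$L$, and $\varphi \circ \beta + \beta \circ \varphi = 0$ for all $\beta \in
H(m,z)$.
\end{lemma}

\begin{proof}
All these forms have values in $p^qL_1$, and $p^{2q+1}L=0$. So we may compute with
(\ref{twist}). Directly, $\tau_\pi \circ \tau_\pi = 0$. The second expression is
the cyclic sum of
\[ \ol{x}_3\,\pi^{qd}\big( \beta(\pi x_1,x_2) + \beta(x_1,\pi x_2) -
   \pi\beta(x_1,x_2) \big). \]
This vanishes for $\beta=\omega$. It vanishes for $\beta \in \Lambda(m,z)$ by
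(\ref{deep}) and (\ref{deriv}).
\end{proof}

The next lemma shows that other maps are derivations for few forms $\beta$. Let
$V_s$ be the space of odd polynomials $f = \sum f_a t^a(1-t)^c$, where the sum is
over $a,c \geq j$ with $a+c = s-1$. For an integer $\nu$, a polynomial $Q$ of
degree at most $j \leq \eta d$, and $Q_0 \in \F_p$, define a function on $\Omega$
by
\[ Zf = \sum f_a\, t^a(1-t)^c \big( Q(a)\,t^\nu + Q(c)\,(1-t)^\nu - Q_0 \big). \]

\begin{lemma}
\label{rank}
Let $(m,z)$ be admissible, $b = n-z$ and $k = m-\nu \geq 1$. Assume that $Q$ is
not constant; or that $Q$ is a non-zero constant and $\nu \not\equiv 0,1 \bmod d$;
or that $Q = 0 \neq Q_0$ and $\nu \leq b-\eta d$. Then for all but at most one $s
\leq \eta d$, the map $Z : V_s \ra \F_p^\Omega/\RR_{n-\nu-s}$ has rank at least
$\min(k,\lfloor s/2 \rfloor) - 2j$.
\end{lemma}

\begin{proof}
Let $f \neq 0$ lie in the kernel and let $a$ be minimal with $f_a \neq 0$. It
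suffices to show that $a \geq k$ or that $a$ is a root of a non-zero polynomial of
degree at most $j$ which does not depend on $f$.

Choose $\nu^* \equiv \nu \bmod d$ with $-d/5 \leq \nu^*<4d/5$, and replace the
exponents $\nu$ and $m$ by $\nu^*$ and $\nu^*+k$. The relation $Zf \in
\RR_{n-\nu-s}$ reads
\[ Zf = g_0 + t^{\nu^*+k}g_1 + (1-t)^{\nu^*+k}g_2 \]
with polynomials of degrees $\deg g_0 < s+\nu-b$ and $\deg g_1, \deg g_2 < s-k$.
After clearing denominators all degrees are less than $0.97d$. So this is an
identity of rational functions.

Suppose that $\nu \leq b-s$. Then the right-hand side is zero. If $Q$ is constant,
then $Z$ is multiplication by a non-zero rational function, which is impossible.
Otherwise we consider the lowest term at $t=0$. It shows that
\[ Q(a), \qquad Q(a)+Q(s-1-a)-Q_0, \qquad Q(s-1-a)-Q_0 \]
vanishes for $\nu^*<0$, $\nu^*=0$, $\nu^*>0$ respectively. Only the second can be
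the zero polynomial in $a$, and only for one value of $s$.

Now suppose that $\nu>b-s$, so that $Q \neq 0$. It suffices to show that $t^k$
divides $f^* = \sum Q(a)f_a t^a(1-t)^c$. Put $\nu_0 = \nu-q'd$. If $\nu_0 \geq
4d/5$, then $\nu^*+k = m_0-d \leq 0$, and the claim follows from the order of the
pole at $t=0$. Otherwise $\nu^* = \nu_0$, and we make the identity homogeneous of
degree $s+\nu_0-1$ in $X=t$ and $Y=1-t$. Then a polynomial
\[ X^{\nu_0}(f^*-X^kg_1) + Y^{\nu_0}g_3 \]
with at most $2s$ terms is divisible by $(X+Y)^{\min(\nu_0,b_0)}$. As
$\min(\nu_0,b_0) \geq 2s$, it vanishes by Lemma \ref{sparse}. Its two summands have
no monomial in common, and so $f^* = X^kg_1$.
\end{proof}

We apply this as follows. Let $\partial$ be an additive map on $\Lambda(m,z)$ and
put $e = n-\nu-s$. Suppose that for $\beta \in \Lambda(m,z) \cap \Theta_e$ with
symbol $\ol{w}$, the value $\partial\beta$ determines $\langle \ol{w},Zf \rangle$
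for all $f \in V_s$. By Lemma \ref{symbols}, the index of $\partial(\Lambda(m,z)
\cap \Theta_{e+1})$ in $\partial(\Lambda(m,z) \cap \Theta_e)$ is then at least $p$
to the rank of $Z$. Hence the sum of the ranks over these $s$ is a lower bound
for the logarithm of the order of the image of $\partial$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The cosets that contain many brackets}

\begin{theorem}
\label{typical}
There is an admissible pair of close indices $m_1 \leq z_1$ such that all but at
most $p^{\mu-d^{3/2}}$ brackets $\gamma \in \LL$ have one of the following types.
\begin{items}
\item[\rm (I)]
$\gamma = \lambda\varphi + \gamma_1$ for a bracket $\gamma_1 \in H(z_1,m_1)$ and
$0 \leq \lambda<p$, where $\lambda=0$ if $r>d$.
\item[\rm (II)]
$r \geq d+3$, $\gamma(L_{z_1},L_1)=0$ and $\gamma \equiv \pi^{qd}\tau_v \bmod
L_{m_1}$, where $v = \lambda_0+\lambda_1\pi \neq 0$ and $0 \leq
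\lambda_0,\lambda_1<p$.
\end{items}
\end{theorem}

\begin{proof}
{\em Step 1: linearization.}
Put $\partial\beta = \gamma \circ \beta + \beta \circ \gamma$. The brackets in
$\gamma+H(m,m)$ are exactly the $\gamma+\beta$ with $\partial\beta=0$. Apply
Theorem \ref{covering} and Lemma \ref{maxi}(b). After discarding at most
$p^{\mu-d^{3/2}}$ brackets, we may assume that $\gamma(L_j,L_j) \leq L_m$ with $1
\leq j = o(d)$ and $m$ close, and that $|\partial H(m,m)| = p^{o(d^2)}$. A change
of one argument of $h$ by $1$ changes $h$ by $O(d)$. Hence
\begin{equation}
\label{image}
|\partial H(m,z)| = p^{o(d^2)} \quad \mbox{ for all close } m \mbox{ and } z.
\end{equation}

{\em Step 2: if a form $\gamma$ satisfies {\rm (\ref{image})} and
$\gamma(L_i,L_i) \leq L_m$ with $i=o(d)$ and $m$ close, then $\gamma(L_z,L_i)=0$
for a close $z$.}
We may assume that $(m,z')$ is admissible for a close $z'$. Let $z \geq z'$ be
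minimal with $\gamma(L_z,L_i)=0$, and let $k = \min(z-z', \lfloor \delta d/4
\rfloor)$ with $\delta$ from (\ref{incr}). The group $H(m,z-k)$ has at least
$p^{\delta dk}$ classes modulo $L_z$. Its elements $\beta$ with $\partial\beta=0$
satisfy $\gamma \circ \beta=0$ on $L_i$. By Lemmas \ref{small} and \ref{basic}(c),
they fall into at most $p^{k^2+ik}$ classes. So $\delta dk/2 = o(d^2)$, and
$z-z'=o(d)$.
\smallskip

{\em Step 3: the map $\gamma(1,\cdot)$.}
By Step 2 there is a close admissible pair $(m,z)$ with $\gamma(L_j,L_j) \leq L_m$
and $\gamma(L_z,L_j)=0$. Put $b=n-z$. For $\beta \in H(m,z)$ and $x,y \in L_j$,
\begin{equation}
\label{jac1}
\partial\beta(1,x,y) = \beta(\gamma(1,x),y) + \beta(x,\gamma(1,y)) -
\gamma(1,\beta(x,y)).
\end{equation}
For $v = \lambda_0+\lambda_1\pi$ the form $\gamma-\pi^{qd}\tau_v$ induces a
pairing $L/L_j \times L_j \ra L/L_m$. Let $(\nu_1,Q_1)$ be its leading term, with
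$\nu_1=m$ if the pairing is zero, and choose $v$ so that $\nu_1$ is maximal. We
have $\nu_1 > (q-1)d+1$ by (\ref{degree}). If $\nu_1<m$ and $Q_1$ is constant,
then $\nu_1 \not\equiv 0,1 \bmod d$. Indeed, otherwise $\nu_1 \in \{qd,qd+1\}$,
and a change of $v$ would cancel the leading term.

Define $T$ on $L_j$ and $T'$ on $L_z$ by
\[ Tx = \gamma(1,x) - \pi^{qd}(\lambda_0+\lambda_1\pi)x, \qquad
   T'x = \gamma(1,x) - \pi^{qd}(2\lambda_0+\lambda_1\pi)x. \]
By (\ref{deriv}) and (\ref{jac1}), each $\beta \in \Lambda(m,z) \cap
\Theta_{n-m}$ satisfies
\begin{equation}
\label{jac2}
\partial\beta(1,x,y) = \beta(Tx,y) + \beta(x,Ty) - T'\beta(x,y).
\end{equation}
As $p \in L_j$, the values of $T'$ lie in the elementary abelian group $L_{n-d}$.
Choose an additive map $\chi : L_{n-d} \ra \F_p$ with $\chi(\pi^{n-1})=1$. Let
$\nu_2 \leq b$ be maximal with $\chi T'(L_{n-\nu_2})=0$.

Suppose that $\nu_2 \leq b-\eta d$, and put $\nu = \min(\nu_1,\nu_2)$ and $Q_0 =
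\chi T'(\pi^{n-\nu-1})$. Let $Q=Q_1$ if $\nu=\nu_1$, and let $Q=0$ otherwise. Take
$s \leq m-\nu$ and $\beta \in \Lambda(m,z) \cap \Theta_{n-\nu-s}$ with symbol
$\ol{w}$. By (\ref{symbol}) and (\ref{jac2}), each $f \in V_s$ satisfies
\[ \sum f_a\, \chi\big(\partial\beta(1,\pi^a,\pi^c)\big) =
   \langle \ol{w}, Zf \rangle. \]
Lemma \ref{rank} now gives $|\partial H(m,z)| \geq p^{\delta d^2}$, which
contradicts (\ref{image}). So $\nu_2>b-\eta d$, and in particular
\begin{equation}
\label{double}
\chi T'(\pi^{n-qd-1}) = 0.
\end{equation}
The pair $(m,z+\lceil\eta d\rceil)$ is admissible, and $\chi T'$ vanishes on
$L_{z+\lceil\eta d\rceil}$. If $\nu_1<m$, then we repeat the argument for this
pair with $\nu=\nu_1$, $Q=Q_1$ and $Q_0=0$. It gives $\min(m-\nu_1,\eta d)^2 =
o(d^2)$. Thus $\nu_1$ is close.

Modulo $L_{\nu_1}$, the form $\gamma-\pi^{qd}\tau_v$ factors through $L/L_j \times
L/L_j$. So its values are killed by $\kappa^{2j}$. After decreasing $m$ by $o(d)$
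we therefore have
\[ \gamma \equiv \pi^{qd}\tau_v \bmod L_m. \]
By Step 2 with $i=1$, we may also assume that $\gamma(L_z,L_1)=0$. If $v \neq 0$
and $r \geq d+3$, then $\gamma$ has type (II).
\smallskip

{\em Step 4: if $v \neq 0$ and $r \leq d+2$, then $r \leq d$ and $\lambda_0=0$.}
Let $\nu \in \{0,1\}$ be the valuation of $v$ and put $r' = \min(r,d+\nu)$. Then
$\alpha = \pi^{-qd}\gamma - \tau_v$ is a form on $\O$ modulo $\p^{r'}$. Its image
has length at most some $b' = 2r/5+o(d)$. It vanishes on $\p^{z_0} \times \p$,
where $z_0 = z-qd = 3r/5+o(d)$.

If $\alpha \neq 0$, let $W$ be the largest value of $a+c$ with
$\alpha(\kappa^a,\kappa^c) \neq 0$. By (\ref{pascal}), the function $a \ms
(-1)^a\alpha(\kappa^a,\kappa^{W-a})$ is a polynomial of degree less than $b'$. It
vanishes for $1 \leq a \leq W-z_0$ and for $z_0 \leq a<W$. If $W \geq 0.9r$, then
these include more than $b'$ residues modulo $p$, which is impossible. So
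$\alpha(\kappa^a,\kappa^c)=0$ whenever $a+c \geq 0.9r$.

The element $\iota$ is fixed by $P$, and multiplication by $X+Y$ is injective on
$\F_p[X,Y]/(X^d,Y^d)$ in degrees less than $d-1$. Hence modulo $p$ the element
$\iota$ involves only terms $\kappa^a \wedge \kappa^c$ with $a+c \geq d-1$, and
$\alpha(\iota)=0$. Further, $\gamma(\iota) \in L_{n-1}$, whereas $\tau_v(\iota) =
2v\sum_{c=0}^d c\,\theta^c = 2vp/\kappa$ has valuation $d+\nu-1$. It follows that
$r=r'<d+\nu$. So $r \leq d$. Finally, $\alpha(1,\pi^{r-1})=0$ yields
$\gamma(1,\pi^{n-qd-1}) = \lambda_0\pi^{n-1}$, and (\ref{double}) gives
$\lambda_0=0$.
\smallskip

{\em Step 5.}
In the remaining cases $\gamma_1 = \gamma-\lambda_1\varphi$ has values in $L_m$,
and $\lambda_1=0$ if $r>d$. By Lemma \ref{commute}, $\gamma_1$ satisfies
(\ref{image}). Step 2 with $i=0$ gives $\gamma_1(L_z,L)=0$ for a close $z$. Then
$\gamma_1$ is a bracket by Lemma \ref{commute}, and $\gamma$ has type (I). All
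error terms are uniform in $\gamma$, so one pair $(m_1,z_1)$ serves for all.
\end{proof}

Once a bracket is this near to class $2$, we can count much more sharply than in
Section \ref{cover}.

\begin{lemma}
\label{sharp}
Let $i \leq m$ and $z = m+k$ with $0 \leq 3k \leq p$. Consider the brackets
$\gamma$ with $\gamma(L_a,L_c) \leq L_{a+c}$ for all $a,c$, with $\gamma(L_i,L_i)
= L_m$, and for which $z \geq m$ is minimal with $\gamma(L_z,L_i)=0$. They fall
into at most $p^{4k^2}$ classes modulo the forms $\beta$ with $\beta(L_i,L_i) \leq
L_z$ and $\beta(L_m,L_i)=0$.
\end{lemma}

\begin{proof}
Let $k \geq 1$ and choose $x,y \in L_i$ such that $v=\gamma(x,y)$ generates $L_m$.
By the Jacobi identity, the group $\gamma(v,L_i)$ lies in $\gamma(L_m,x) +
\gamma(L_m,y)$ and so has order at most $p^{2k}$. Let $(\nu,Q)$ be the leading
term of $\gamma : L_m/L_z \times L_i \ra L$. Among $3k$ consecutive integers, more
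than $2k$ are not roots of $Q$. Hence $n-\nu-i<3k$ and $\gamma(L_m,L_i) \leq
L_{n-3k}$. By Lemma \ref{basic}(b) there are at most $p^{3k^2}$ possibilities for
$\gamma$ on $L_m \times L_i$. When this is fixed, (\ref{diff}) and Lemma
\ref{small} leave at most $p^{k^2}$ possibilities for $\gamma$ on $L_i \times L_i$
modulo $L_z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The isomorphism problem for typical groups}
\label{isom}

\subsection{The action of the units}

Replacing $s_1$ by $us_1$ with $u \in 1+\p$ preserves $\xi$ and $\zeta$, and it
replaces $\gamma$ by $u^{-1}\gamma(ux,uy)$. This is the action studied in
\cite{LMc}. It multiplies the coefficient $w(t)$ of $\beta_w$ by
$\sigma_t(u)\sigma_{1-t}(u)/u$. As $\theta$ acts trivially, it suffices to consider
$\U = 1+\p^2 = \exp(\p^2)$.

The {\em mass} of a set of forms on $L$ is the sum of $1/|\U\gamma|$ over its
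elements $\gamma$. Equivalently, it is the average over $u \in \U$ of the number of
its elements fixed by $u$. For admissible $(m,z)$ let $u_0 = \exp(\pi^{q'd+1})$,
and let $\V$ be generated by $u_0$ and $1+\p^m$. Then $[\U:\V] = p^{m-3}$ and
$[\V:1+\p^m]=p$, and $1+\p^m$ acts trivially on $H(m,z)$.

\begin{lemma}
\label{mass}
Let $(m,z)$ be admissible and put $i = d-m_0$.
\begin{items}
\item[\rm (a)]
The units outside $\V$ contribute at most $p^{-m-\delta d}|H(m,z)|$ to the mass of
any coset of $H(m,z)$. In particular, this mass is at most $p^{4-m}|H(m,z)|$.
\item[\rm (b)]
If $b_0 \leq 2i$, then $u_0$ acts trivially on $H(m,z)$. If $b_0 \geq 2i+7$, then
its fixed points have index at least $p^2$.
\end{items}
\end{lemma}

\begin{proof}
The function $([t]+[1-t]-1)/p$ reduces modulo $p$ to $E(t) = -\sum_{a=1}^d t^a/a$.
The derivative of $E$ vanishes on $\Omega$, so $E$ has at most $d/2$ zeros there.

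(a) Write $u = \exp(\sum_{a=2}^p v_a\pi^a) \neq 1$ with $v_a \in \Z_p$. It
multiplies $w(t)$ by
\[ \exp\Big( \sum_{a=2}^p v_a\,([t]^a+[1-t]^a-1)\,\pi^a \Big) \equiv
   1+g(t)\,\pi^\nu \bmod \p^{\nu+1} \]
for some $\nu \geq 2$. Here $g$ is a non-zero multiple of $t^\nu+(1-t)^\nu-1$ if
$\nu \not\equiv 1 \bmod d$, and of $E$ otherwise. Replacing $\nu$ by $\nu^*$ as in
Lemma \ref{rank} shows that $g$ is non-zero on at least $d/6$ points. We have $u
\notin \V$ if and only if $k = m-\nu \geq 1$, and the units with a given $k$ have
measure at most $p^{3-m+k}$.

If $\beta \in \Theta_{n-\nu-s}$ has symbol $\ol{w}$, then $(u-1)\beta$ modulo
$\p^n$ determines $\langle \ol{w},gf \rangle$ for all $f \in \PP_s$. Suppose that
$\nu \leq b-\eta d$. For each $s \leq b-\nu$ we have $\RR_{n-\nu-s}=0$, and $f \ms
gf$ has rank at least $\lfloor \min(s,d/6)/2 \rfloor$ on the odd part of $\PP_s$.
If $\nu>b-\eta d$, then Lemma \ref{rank} applies with $j=0$ and $Q=Q_0=1$. In both
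cases the ranks sum to at least $\delta dk$. So $u$ fixes at most a proportion
$p^{-\delta dk}$ of any coset. Now sum over $k$.

(b) Here $\nu = (q'+1)d+1$ and $g=-E$, and $u_0$ fixes $\omega$. The first claim
follows from (\ref{deep}). For the second, note that $i \leq d/3$, and let $\ol{w}
= (2t-1)(t(1-t))^{i+1}$. By (\ref{poles}), $\ol{w}$ is orthogonal to $\RR_e$ for
$S=d+3$ and $S=d+4$, that is, for $s=2$ and $s=3$. For $0<a<d$ we have $\langle
E,t^a \rangle = -1/(a+1)$. The beta integral therefore gives
\[ \langle \ol{w}, (2t-1)E \rangle = -\frac{(i+1)!^2}{(2i+3)!\,(2i+5)} \neq 0. \]
So both values of $s$ contribute rank at least $1$.
\end{proof}

Call a number {\em negligible} if it is at most $p^{\mu-m^*-\delta d}$. Let $\MM$
be the union of the $\MM_m$ with $m_1 \leq m \leq z_1$ and $(m,m)$ admissible. By
Lemmas \ref{maxi} and \ref{loss}, we may assume that this range includes an $m$
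with $h(m,n-m)=\mu$. Then $\MM$ has mass at least $p^{\mu-m^*-o(d)}$.

\begin{lemma}
\label{rest}
The mass of $\LL \setminus \MM$ is negligible. So is the mass of the intersection
of two distinct families $\MM_m$ in $\MM$.
\end{lemma}

\begin{proof}
Consider first the brackets that have neither type in Theorem \ref{typical}. If $q
\leq 5$, then their number is already negligible. If $q>5$, put $m = n-z =
(q-3)d$. By (\ref{degree}), adding an element of $H(m,z)$ preserves $\LL$, and it
preserves both types. So Lemma \ref{mass}(a) bounds the mass of these brackets by
$p^{\mu-d^{3/2}-m^*+O(d)}$.

Next let $m_1 \leq m \leq z \leq z_1$ and $k=z-m$. A coset of $H(m,z)$ is a union
of cosets of $H(m_1,z_1)$. By Lemmas \ref{loss} and \ref{mass}(a), the union of
$p^{4k^2+o(d)}$ cosets of $H(m,z)$ has negligible mass, unless $k=0$ and $(m,m)$
is admissible. This deals with the intersections. By Lemma \ref{sharp} with $i=0$,
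applied to $\gamma_1$, it also deals with type (I) outside $\MM$. If Lemma
\ref{sharp} gives $m=z>z_1$ here or below, then we replace both by $z_1$.

For type (II) we fix $v$ and apply Lemma \ref{sharp} with $i=1$. The element
$\gamma(p^{q+1},\pi) = p^{q+1}\gamma(1,\pi)$ has valuation at most $(2q+1)d+2<n$.
So $z>(q+1)d$, which excludes the exceptional case above and gives $m_1 =
(q+1)d-o(d)$. It remains to show that each class of Lemma \ref{sharp} meets only
$p^{o(d)}$ cosets of $H(m,z)$ in brackets of this type.

A difference $\beta$ of two of them has values in $L_{m_1}$. By Lemma
\ref{basic}(c) there are $p^{o(d)}$ possibilities for $\beta$ modulo $L_z$. The map
$\beta(\cdot,1)$ is $\O$-linear on $L_m$. It sends $L_m \cap p^{q+1}L$ into
$p^{q+1}L_{m_1}$, which has length $o(d)$. So its image has length $o(d)$, and
there are $p^{o(d)}$ possibilities for $\beta$ on $L_m \times L$.
\end{proof}

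%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

As $n>p$, each group $G$ has $d^2p^{2n-1}$ markings. Let $A(G)$ be the group that
$\mathrm{Aut}(G)$ induces on $G/P_2$. It fixes $P_1/P_2$, so its order divides
$d^2p$. The inner automorphisms are transitive on $sP_2$. Hence $|\mathrm{Aut}(G)|
= |A(G)|\,p^{2n-2}/|\U\gamma|$, and summing over the triples of marked groups gives
\begin{equation}
\label{sum}
f(p,n) = \frac{1}{d^2p} \sum_{(\gamma,\xi,\zeta)} \frac{|A(G)|}{|\U\gamma|}.
\end{equation}
By Lemma \ref{commute}, the elements of $\MM$ are brackets. They have class at
most $3$, since $p^{3q}L=0$ if $r \leq d$. So all triples in $\MM \times \F_p^2$
occur. The other triples make a negligible contribution by Lemma \ref{rest}.

\begin{lemma}
\label{auto}
The groups with $A(G) \neq 1$ contribute $O(1/p^2)$ times the mass of $\MM$ to
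{\rm (\ref{sum})}.
\end{lemma}

\begin{proof}
Suppose that $G$ has an automorphism $g \neq 1$ of order prime to $p$. Then $g$ has
an eigenvector $sP_2$ outside $P_1/P_2$. The subgroups $\langle s' \rangle Z(G)$
with $s' \in sP_2$ form a conjugacy class, and $g$ fixes one of them by coprime
action. So we may assume that $g(s) \in s^aZ(G)$, and we may choose $s_1$ as an
eigenvector of $g$ in the Lie ring of $P_1$. Then $\gamma$ is fixed by a map $x \ms
[c]\sigma_a(x)$ with $(a,c) \neq (1,1)$.

This map multiplies symbols in degree $e$ by $ca^{-e}$, which differs from $1$ for
at least one of any two consecutive $e$. By Lemma \ref{symbols}, the contribution
of degree $e$ to $h(m,n-m)$ is the difference of two monotone functions with values
in $[0,l]$. So the map has at most $p^{h(m,n-m)/2+O(d)}$ fixed points in any coset
of $H(m,m)$. By Theorem \ref{covering} and Lemma \ref{maxi}(b) there are at most
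$p^{\mu/2+o(d^2)}$ such groups $G$. This is negligible, as $\mu \geq qld$.

Now let $|A(G)|=p$ and $\gamma \in \MM$. Then $\mathrm{Aut}(G)$ centralizes $Z(G)$,
and $(ss_1^i)^p = s^p$ for all $i \in \Z$. By the Baker--Campbell--Hausdorff
formula, $s^{-p}(ss_1^i)^p$ is a polynomial in $i$ of degree at most $3$ in the Lie
ring of $P_1$. Its linear and quadratic coefficients are $\zeta\kappa^{n-1}$ and
$\pm\gamma(\iota)/2$. Hence $\zeta=0$ and $\gamma(\iota)=0$.

The group $\V$ fixes $\omega$, and $\omega(\iota) \neq 0$. So for each $u \in \V$,
at most a proportion $1/p$ of the fixed points of $u$ in $\MM_m$ satisfy
$\gamma(\iota)=0$. By Lemma \ref{mass}(a), these brackets carry a proportion
$O(1/p)$ of the mass. For each of them at most $p$ pairs $(\xi,\zeta)$ occur, with
the weight $|A(G)|/(d^2p) = 1/d^2$.
\end{proof}

Thus $f(p,n)$ is $(1+O(1/p))/p$ times the sum of the masses of the $\MM_m$. We
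compute these. We have $|H(m,m)| = p^{h(m,n-m)+1}$. If $r \leq d$, then
(\ref{twist}) shows that $[\MM_m:H(m,m)]=p$. It also shows that $\varphi$ is fixed
on $L$ by $1+p^q\p$, and hence by $\V$, because every element of $\p$ acts as a
derivation of $\tau_\pi$. Write $m = qd+m_0$, $b_0 = r-m_0$ and $i = d-m_0$. Let
$a=1$ if $r \leq d$ and $a=0$ otherwise. Lemma \ref{mass} gives
\begin{equation}
\label{final}
f(p,n) = \big(1+O(1/p)\big)\, p^{\,qd(l-1)+2+a} \sum_{m_0} c(m_0)\,
p^{\,h(m_0,b_0)-m_0}.
\end{equation}
Here $1 \leq c(m_0) \leq p$ always, $c(m_0)=p$ if $b_0 \leq 2i$, and $c(m_0) =
1+O(1/p)$ if $b_0 \geq 2i+7$. Note that $qd(l-1) = q(p-1)(p-5)/2$.

Put $k = 3d/2+1-r$. By Lemma \ref{hform}, the exponent $h(m_0,b_0)-m_0$ equals
\[ \Big\lceil \frac{r^2-7r+1}{10} - \frac{(5b_0-2r-3)^2}{40} \Big\rceil
   \quad \mbox{ if } b_0 \leq 2i, \]
and it equals
\[ l(r-d) - d + \frac{i(2k+1-i)}{2} \quad \mbox{ if } b_0 \geq 2i. \]
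As $b_0-2i = r-d-i$, the second expression applies when $i \leq r-d$. The exponent
decreases quadratically away from its maximum, so only the maximal terms of
(\ref{final}) matter up to a factor $1+O(1/p)$.

Let $r \leq 5d/4$. The first expression has the maximum $\lceil r(r-7)/10 \rceil$,
attained exactly when $|5b_0-2r-3|<5$. This gives one value of $b_0$ if $r \equiv 1
\bmod 5$ and two otherwise. These values satisfy $b_0 \leq 2i$. The second
expression increases strictly on its range, since $r-d \leq k$. Thus we obtain the
first two cases of Theorem \ref{main1}.

Let $r \geq 5d/4+6$. If $k \geq 0$, then the second expression has the maximum
$l(r-d)-d+\binom{k+1}{2}$, attained at $i=k$ and $i=k+1$. If $k<0$, then it has the
maximum $l(r-d)-d$, attained only at $i=0$. These values satisfy $b_0 \geq 2i+10$.
The exponents with $b_0 \leq 2i+6$ are smaller by at least $2$. Since $d-2=2l$, we
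obtain the last two cases. This proves Theorem \ref{main1}.
\medskip

The total $f(p,n)$ is at least $p^{\mu-m^*-o(d)}$. So all but a proportion
$p^{-\delta p}$ of the groups have a marking with $\gamma \in \MM$. For such
$\gamma$, (\ref{twist}) shows that the subring $L_1$, which corresponds to the
derived subgroup, has class at most $2$. If $r>d$, then so does $L$. This proves
Theorem \ref{main2}(a) and (b).

If $r \leq d$, then the subgroups $H(m,m)$ carry only a proportion $O(1/p)$ of the
mass of $\MM$. For the other $\gamma \in \MM$, (\ref{twist}) gives $\gamma(L,L) =
L_{qd+2}$ and $\gamma(L_{qd+2},L) = p^q\gamma(L_2,L) = L_{2qd+3}$. This has order
$p^{r-3}$, and Theorem \ref{main2}(c) follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjectures}

Our proofs of Theorems \ref{main1} and \ref{main2} need very large primes and say
nothing about small ones. For $5d/4<r<5d/4+6$, Equation (\ref{final}) still
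determines $f(p,n)$ up to a factor $O(p)$. For $r<\eps d$ we have only Theorem
\ref{main3}. There the increments in (\ref{incr}) have size proportional to $r$
instead of $d$, and they no longer dominate the error terms. We expect that a
version of Theorem \ref{covering} on the scale $r$ would give the following.

\begin{conjecture}
There is an absolute constant $r_0$ such that Theorem \ref{main1} and Theorem
\ref{main2}(c) hold for all large primes with $\eps d$ replaced by $r_0$.
\end{conjecture}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Bla58}
N.~Blackburn. On a special class of $p$-groups.
{\em Acta Math.} 100 (1958), 45--92.

\bibitem{CDEM}
A.~Cant, H.~Dietrich, B.~Eick and T.~Moede. Galois trees in the graph of
$p$-groups of maximal class. arXiv:2109.09355.

\bibitem{Die10}
H.~Dietrich. Periodic patterns in the graph of $p$-groups of maximal class.
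{\em J. Group Theory} 13 (2010), 851--871.

\bibitem{DuS00}
M.~du Sautoy. Counting $p$-groups and nilpotent groups.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.} 92 (2000), 63--112.

\bibitem{EKS}
B.~Eick, P.~Komma and S.~Saha. The frame of the graph associated with the
$p$-groups of maximal class. arXiv preprint, December 2025.

\bibitem{ELG08}
B.~Eick and C.~R. Leedham-Green. On the classification of prime-power groups by
coclass. {\em Bull. London Math. Soc.} 40 (2008), 274--288.

\bibitem{FA95}
G.~A. Fern\'andez-Alcober. The exact lower bound for the degree of commutativity
of a $p$-group of maximal class. {\em J. Algebra} 174 (1995), 523--530.

\bibitem{Hig60}
G.~Higman. Enumerating $p$-groups. I. Inequalities.
{\em Proc. London Math. Soc.} (3) 10 (1960), 24--30.

\bibitem{JVL00}
A.~Jaikin-Zapirain and A.~Vera-L\'opez. On the use of the Lazard correspondence
in the classification of $p$-groups of maximal class.
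{\em J. Algebra} 228 (2000), 477--490.

\bibitem{LVL}
S.~Lee and M.~Vaughan-Lee. The groups and nilpotent Lie rings of order $p^8$ with
maximal class. arXiv:2109.04076.

\bibitem{LMc}
C.~R. Leedham-Green and S.~McKay. On $p$-groups of maximal class I, II, III, and
On the classification of $p$-groups of maximal class.
{\em Quart. J. Math. Oxford} 27 (1976), 297--311; 29 (1978), 175--186 and
281--299; 35 (1984), 293--304.

\bibitem{LGM02}
C.~R. Leedham-Green and S.~McKay. {\em The structure of groups of prime power
order}. Oxford University Press, 2002.

\bibitem{Sim65}
C.~C. Sims. Enumerating $p$-groups.
{\em Proc. London Math. Soc.} (3) 15 (1965), 151--166.

\bibitem{SX}
N.~Su and B.~Xia. Almost all finite groups are $2$-groups of class two.
arXiv:2610.11092.

\end{thebibliography}

\end{document}
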